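\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\oK}{\overline K}
\newcommand{\tK}{\widetilde K}

\title{Morphisms onto non-uniruled varieties in positive characteristic}
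\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

Over the complex numbers, a surjective morphism has few deformations
unless its target carries many rational curves. For targets of general
type this goes back to the finiteness theorem of Kobayashi and Ochiai
\cite{KO75}. Hwang, Kebekus and Peternell \cite[Thm.~1.2]{HKP06}
treated all normal projective targets $Y$ that are not uniruled. They
showed that a surjection $X\to Y$ factors through a cover $Z\to Y$,
\'etale in codimension one, whose automorphisms induce all its
deformations. Its component in $\Hom(X,Y)$ is therefore an Abelian
variety. There are later versions for K\"ahler targets \cite{HP} and,
in a weaker form, for uruniled targets \cite{KP}.

In positive characteristic the finiteness theorem is known for
separable maps \cite{ML78}, but we know of no counterpart to
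\cite{HKP06}. The proof given there uses Miyaoka's generic
semipositivity theorem, the splitting of finite covers by the trace,
and the smoothness of automorphism schemes. All three fail in
characteristic $p$; for the first, see \cite[\S5.1]{Lan21}.

We extend the theorem of Hwang, Kebekus and Peternell to every
characteristic. No assumption is made on $p$, on the singularities of
$Y$ beyond normality, or on the separability of the morphism.
\begin{itemize}
\item For separable morphisms, the description from characteristic
  zero holds for the reduced $\Hom$-scheme. It holds for the scheme
  itself if $p$ exceeds an explicit bound, but not in general.
\item For arbitrary morphisms, the reduced component becomes an Abelian
  variety after composition with a power of Frobenius. Before that, it
  can be any connected closed subset of an Abelian variety.
\end{itemize}

\begin{notation}
  The ground field $k$ is algebraically closed of characteristic $p>0$.
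  Uniruledness is not required to be separable. A \emph{cover} is a
  finite surjective morphism of normal varieties. It is
  \emph{quasi-\'etale} if it is \'etale in codimension one or,
  equivalently, over the smooth locus of the target. We write
  $\Hom_f(X,Y)$ for the connected component of $f$ in the
  $\Hom$-scheme, and $\Aut^0$ for the identity component of the
  automorphism scheme. Let $X_e$ be the normalization of $X$ in
  $k(X)^{1/p^e}$, so that $X_e\to X$ is an iterated Frobenius morphism.
  Given $f:X\to Y$, let $f_e:X_e\to Y$ be the composition.
\end{notation}

\begin{thm}\label{thm:main}
  Let $f:X\to Y$ be a surjective morphism of normal projective
  varieties, where $Y$ is not uniruled. For all $e\gg0$, the morphism
  $f_e$ has a factorization
  $$
  X_e\xrightarrow{\ \alpha\ } Z\xrightarrow{\ \beta\ } Y
  $$
  with the following properties.
  \begin{enumerate}
  \item The morphism $\beta$ is a purely inseparable cover followed by
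    a quasi-\'etale cover.
  \item The group $A=\Aut^0(Z)_{\red}$ is an Abelian variety, and
    $a\mapsto\beta\circ a\circ\alpha$ induces an isomorphism
    $$
    A/\Gamma\longrightarrow \Hom_{f_e}(X_e,Y)_{\red}
    $$
    for a finite subgroup scheme $\Gamma\subset A$.
  \item The scheme $\Hom_f(X,Y)_{\red}$ is a closed subscheme of
    $A/\Gamma$. In particular, it is projective of dimension at most
    $\dim Y$.
  \end{enumerate}
  If $f$ is separable, such a factorization exists with $e=0$, with
  $\beta$ quasi-\'etale, and with $\Gamma$ the finite group
  $\Aut(Z/Y)\cap A$.
\end{thm}

In characteristic $p$, even surfaces of general type can be unirational
\cite{Shi74}. Targets of non-negative Kodaira dimension thus need a
separate treatment.

\begin{thm}\label{thm:psef}
  Let $f:X\to Y$ be a separable surjective morphism from a normal
  projective variety to a smooth projective variety. If $K_Y$ is
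  pseudo-effective, for instance if $\kappa(Y)\ge0$, then the
  conclusion of Theorem~\ref{thm:main} holds with $e=0$ and $\beta$
  \'etale, whether or not $Y$ is uniruled.
\end{thm}

The next result recovers the scheme structure. It applies in every
characteristic when $K_Y$ is numerically trivial.

\begin{thm}\label{thm:scheme}
  In the setup of Theorem~\ref{thm:main}, assume that $f$ is separable
  and that $K_Y\cdot L^{\dim Y-1}<p-1$ for some ample line bundle $L$.
  Let $Z$ be the largest quasi-\'etale cover of $Y$ through which $f$
  factors. Then there is an isomorphism of schemes
  $$
  \bigl(\Aut(Z/Y)\cap\Aut^0(Z)\bigr)\backslash\Aut^0(Z)\cong\Hom_f(X,Y).
  $$
\end{thm}

We do not claim that this bound is optimal. However, neither the
Frobenius morphism nor the passage to reduced schemes can be removed
from Theorem~\ref{thm:main}.

\begin{thm}\label{thm:sharp}
  For every $p$, the following examples exist, with $Y$ normal,
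  projective and without rational curves.
  \begin{enumerate}
  \item For any connected reduced closed subscheme $B$ of an Abelian
    variety, there is a purely inseparable cover $f:X\to Y$ with
    $\Hom_f(X,Y)_{\red}\cong B$.
  \item In every dimension $\ge2$, there is a $Y$ with
    $\Hom_{\mathrm{id}}(Y,Y)$ non-reduced. It has a separable cover
    $f:X\to Y$ with a first-order deformation that is not induced by a
    vector field on any intermediate cover.
  \end{enumerate}
\end{thm}

The rigidity criteria of \cite{HKP06} carry over, for inseparable
morphisms as well.

\begin{cor}\label{cor:main}
  In the setup of Theorem~\ref{thm:main} or \ref{thm:psef}, let $Y$ be
  smooth of dimension $n$, and let $d=\dim\Hom_f(X,Y)$. Then $Y$ has a
  finite \'etale cover $Y'$ with $\dim\Pic^0(Y')\ge d$. If
  $\pi_1^{\text{\rm \'et}}(Y)$ is finite or $c_n(Y)\ne0$, then $d=0$.
  If $f$ is separable, then $d\le n-\kappa(Y)$.
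\end{cor}

\begin{rem}
  As in \cite{HKP06}, a semipositivity statement forces the relevant
  cover to be unramified. The idea that a non-negative part of the
  tangent sheaf is a foliation, whose quotient has smaller canonical
  degree, comes from Miyaoka and Shepherd-Barron \cite{Miy87,SB92}. The
  difficulty here is that the non-negative part may be defined only
  over an inseparable extension. We construct purely inseparable covers
  of $Y$, adapted to a given family of morphisms, to which it descends.
  The descent uses the second fundamental form of the Cartier
  connection, a tool familiar from the study of Frobenius instability
  \cite{Lan04}.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Step 1: Setup}

Write $n=\dim Y$ and $K=k(Y)$, and fix an ample line bundle $L$ on $Y$.
Covers and purely inseparable quotients of $Y$ are not uniruled, since
they are finite over $Y$ or over a Frobenius twist of $Y$. We use the
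following standard results.

\begin{fact}\label{fact:std}
  Let $V$ be a normal projective variety of dimension $n$.
  \begin{enumerate}
  \item If $V$ is not uniruled, then $K_V\cdot D^{n-1}\ge0$ for every
    ample $D$ \cite{MM86}, \cite[II.5]{Kol96}.
  \item If $\Aut^0(V)_{\red}$ contains neither $\mathbb G_a$ nor
    $\mathbb G_m$, for instance if $V$ is not uniruled, then it is an
    Abelian variety and acts with finite stabilizers \cite{Ros56}.
  \item The morphisms $h:V\to Y$ with $h^*L$ in a fixed numerical class
    form an open and closed subscheme of finite type in $\Hom(V,Y)$.
    Likewise, the automorphisms fixing an ample numerical class lie in
    finitely many components of $\Aut(V)$.
  \item The variety $V$ has finitely many quasi-\'etale covers of each
    degree.
  \end{enumerate}
\end{fact}

For (3), note that the graphs have the same Hilbert polynomial. For
(4), let $C\subset V_{\mathrm{reg}}$ be a smooth complete intersection
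curve. Its preimage in any cover of $V$ is connected. Thus
$\pi_1(V_{\mathrm{reg}})$ is a quotient of $\pi_1(C)$, which is
topologically finitely generated \cite[X]{SGA1}.

A \emph{foliation} on $V$ is a saturated subsheaf of $T_V$ closed under
brackets and $p$-th powers.

\begin{fact}[\cite{Eke87}]\label{fact:fol}
  The rational functions killed by a foliation $\sF$ define a purely
  inseparable cover $\pi:V\to V/\sF$. Every vector field that kills
  these functions lies in $\sF$, and
  $\pi^*K_{V/\sF}=K_V-(p-1)c_1(\sF)$.
\end{fact}

\begin{fact}[Zariski's subspace theorem, {\cite[\S10]{Abh98}}]\label{fact:subspace}
  Let $(S,\mathfrak m)\subset(S',\mathfrak m')$ be a local inclusion of
  regular local algebras, essentially of finite type over a field. For
  each $r$ there is an $N$ with
  $S\cap\mathfrak m'^N\subset\mathfrak m^r$.
\end{fact}

\subsection{Step 2: Reduction to a finite morphism}

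\begin{lem}\label{lem:comp}
  Let $\alpha:X\to Z$ be a surjection of normal projective varieties.
  The composition map $\Hom(Z,Y)\to\Hom(X,Y)$ is an open and closed
  immersion if $\alpha_*\sO_X=\sO_Z$. If $\alpha$ is finite, it is a
  closed immersion, whose image consists of the morphisms that factor
  rationally through $Z$.
\end{lem}

\begin{proof}
  Contracting the fibers of $\alpha$ is a condition on the numerical
  class of $h^*L$. If $\alpha_*\sO_X=\sO_Z$, the same equality holds
  after taking the product with any $k$-scheme. Every family of
  morphisms that contract the fibers therefore factors uniquely through
  $Z$.

  Let $\alpha$ be finite. The composition map is a monomorphism, since
  $\sO_Z\to\alpha_*\sO_X$ remains injective after such products. It is
  of finite type by Fact~\ref{fact:std}(3). A rational map from a normal
  variety to $Y$ is a morphism once its pull-back to a cover is, because
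  its graph is then finite and birational over the source. This
  describes the image and verifies the valuative criterion of
  properness. A proper monomorphism is a closed immersion.
\end{proof}

Using the Stein factorization, we assume from now on that $f$ is
finite. The main point of the proof is the following proposition, which
occupies Steps 3--5.

\begin{prop}\label{prop:key}
  Let $X$ be any normal projective variety, $T$ a smooth connected curve
  with a point $0$, and $u:T\times X\to Y$ a family of covers
  $u_s:X\to Y$. Let $g$ be an automorphism of $X$ that fixes a prime
  divisor $R$ pointwise. If $u_0\circ g=u_0$, then $u_s\circ g=u_s$ for
  all $s\in T$.
\end{prop}

\subsection{Step 3: First integrals of the family}

After shrinking $T$, choose a function $t$ that vanishes only at $0$
and whose differential vanishes nowhere. Put $F=k(X)$. We regard $K$ as
a subfield of $F$ via $u_0$, and fix an algebraic closure
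$\oK\supset F$. Let $E=F^{\perf}(T)$ be the function field of $T$ over
the perfect closure of $F$. We have an embedding $u^*:K\to E$, which
extends to perfect closures. As $\{0\}\times X$ dominates $Y$, expanding
$u^*a$ in powers of $t$ gives a homomorphism
$$
\phi:K\to F[[t]],\qquad \phi(a)\equiv a \bmod t.
$$
We use the following fields:
\begin{align*}
  Q&:=\{a\in K\mid \phi(a)=a\}, & k_0&:=Q^{\perf},\\
  \tK&:=\{a\in K^{\perf}\mid u^*a\in E\}, & M&:=Kk_0 .
\end{align*}
For $a\in k_0$ we have $u^*a=a\in F^{\perf}$. Hence $M\subset\tK$.

\begin{lem}\label{lem:finite}
  The extension $\tK/M$ is finite.
\end{lem}

\begin{proof}
  We will find a number $N$ such that
  \begin{equation}\label{eq:N}
    a\in M,\quad \phi(a)\equiv a\bmod t^N
    \quad\Longrightarrow\quad a\in M^p .
  \end{equation}
  This suffices. Indeed, let $a\in\tK\setminus M$ and let $j$ be minimal
  with $a^{p^j}\in M$, so that $a^{p^j}\notin M^p$. The expansion of
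  $u^*a$ has integral exponents, so
  $\phi(a^{p^j})\equiv a^{p^j}\bmod t^{p^j}$. Thus $p^j<N$, and $\tK$
  lies in the finite extension $M^{1/p^N}$ of $M$. To prove
  \eqref{eq:N} we compose conjugates of $\phi$, much as one composes
  flows in Chow's connectivity theorem.

  \emph{Conjugates of $\phi$.} Let $\oK\{t_1,\dots,t_m\}$ be the ring of
  algebraic power series, that is, the henselization of the polynomial
  ring at the origin. Let $\mathcal B$ be the perfect closure of the
  union of these rings. By Hensel's lemma, $\phi$ extends uniquely to a
  homomorphism $\oK\to\oK\{t\}^{\perf}$ that reduces to the identity at
  $t=0$. By uniqueness it fixes the algebraic closure $\overline{k}_0$,
  while its fixed field in $K^{\perf}$ is $k_0$. So the perfect field
  $k_0$ is algebraically closed in $M$, and $M$ and $\overline k_0$ are
  linearly disjoint over $k_0$.

  For $\gamma\in\Aut(\oK/K)$ and $i\ge1$, write $\gamma\phi\gamma^{-1}$
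  in the variable $t_i$, with $\gamma$ acting on coefficients. By the
  universal properties of henselization and perfection, this map extends
  uniquely to a local endomorphism $\phi_{\gamma,i}$ of $\mathcal B$
  fixing all variables. A \emph{word} is a finite composition $w$ of
  such endomorphisms with distinct indices $i$. Let $I_w$ be the kernel
  of
  $$
  \oK\otimes_{k_0}M\to\mathcal B,\qquad c\otimes a\mapsto c\,w(a).
  $$
  This is a prime ideal in a ring of finite dimension, so we can choose
  $w$ with $I_w$ minimal. Let $\psi=\phi_{\gamma,i}$, where the index
  $i$ does not occur in $w$. Setting $t_i=0$ shows that
  $I_{\psi w}\subset I_w$. Hence $I_{\psi w}=I_w$.

  \emph{The ideal $I_w$ is zero.} Otherwise there are $k_0$-linearly
  independent elements $a_1,\dots,a_r\in M$ and a relation
  \begin{equation}\label{eq:rel}
    w(a_1)=\sum_{j\ge2}c_j\,w(a_j),\qquad c_j\in\oK,
  \end{equation}
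  with $w(a_2),\dots,w(a_r)$ linearly independent over $\oK$. The same
  relation holds with $\psi w$ in place of $w$. Comparing it with the
  image of \eqref{eq:rel} under $\psi$, we find
  $$
  \sum_{j\ge2}\bigl(\psi(c_j)-c_j\bigr)\,\psi w(a_j)=0 .
  $$
  The coefficients are power series in a root of $t_i$. If they were not
  all zero, we could divide by the lowest power of $t_i$ occurring in
  them and set $t_i=0$. This would give a non-trivial relation among
  $w(a_2),\dots,w(a_r)$. So $\psi(c_j)=c_j$ for every $\gamma$, which
  means that $\phi$ fixes all conjugates of $c_j$ over $K$. The
  elementary symmetric functions of these conjugates lie in $K^{\perf}$,
  hence in $k_0$. Thus $c_j\in\overline k_0$. Setting all variables in
  \eqref{eq:rel} to zero gives $a_1=\sum c_ja_j$, contrary to linear
  disjointness.

  \emph{Proof of \eqref{eq:N}.} Let $(S,\mathfrak m)$ be the
  localization of $\oK\otimes_{k_0}M$ at the kernel of the
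  multiplication map to $\oK$. Since $M/k_0$ is finitely generated and
  separable, $S$ is regular and essentially of finite type over $\oK$.
  Moreover $\mathfrak m/\mathfrak m^2=\oK\otimes_M\Omega^1_{M/k_0}$,
  where $1\otimes a-a\otimes1$ corresponds to $da$. As $I_w=0$, the word
  $w$ embeds $S$ into the local ring $(S',\mathfrak m')$ of an \'etale
  neighborhood of the origin in
  $\Spec\oK[t_1^{1/q},\dots,t_m^{1/q}]$, for some $m$ and some power $q$
  of $p$. By Fact~\ref{fact:subspace} there is an $N$ with
  $S\cap\mathfrak m'^N\subset\mathfrak m^2$.

  Suppose that $a\in M$ and $\phi(a)\equiv a\bmod t^N$. Induction on the
  length of $w$ gives $w(a)-a\in(t_1^N,\dots,t_m^N)\mathcal B$. This
  series has order at least $N$, so it lies in $\mathfrak m'^N$. Hence
  $da=0$, that is, $a\in M^p$.
\end{proof}

By the lemma, $\tK$ is finitely generated over the perfect field $k_0$.
Choose a separating transcendence basis and finitely many generators,
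including generators of $K/k$. Their minimal polynomials involve only
finitely many elements of $k_0$. We obtain a finite extension
$Q_0\subset k_0$ of $Q$ and a finitely generated separable extension
$M_0$ of $Q_0$ with $K\subset M_0$ and $\tK=M_0\otimes_{Q_0}k_0$. Put
$$
Q_j:=Q_0^{1/p^j},\qquad M_j:=M_0\otimes_{Q_0}Q_j,\qquad
\text{so that}\quad \tK=\bigcup_j M_j .
$$
Let $V_j$ be the normalization of $Y$ in $M_j$, a purely inseparable
cover of $Y$. Let $\sT_j\subset T_{V_j}$ be the foliation of vector
fields that kill $Q_j$. Since $M_j\subset\tK$, the family $u$ lifts, for
some $e$ depending on $j$, to a family of covers
$$
u^j:T\times X_e\to V_j .
$$
This is a morphism because $T\times X_e$ is normal and $V_j\to Y$ is
finite.

\subsection{Step 4: Non-negativity of the foliations}

Let $V$ be a cover of $Y$ with $k(V)\subset\oK$. We consider torsion
free sheaves on $V$ only outside sets of codimension two, and may thus
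treat them as vector bundles. The number
$$
\deg\sE:=\frac{c_1(\sE)\cdot L^{n-1}}{[k(V):K]}
$$
is unchanged by pull-back to a further cover. Let $\overline\sE$ be the
generic fiber of $\sE$, tensored with $\oK$. Each subspace of
$\overline\sE$ comes from a subbundle on some cover, so each subquotient
has a degree. We call a subquotient \emph{non-negative} if it has a
complete flag whose graded pieces have degree $\ge0$.

This property is preserved by extensions and tensor products. It passes
to images under morphisms of sheaves, because a non-zero map of line
bundles cannot decrease the degree. We draw two consequences.
\begin{itemize}
\item[(N1)] There is a largest non-negative subspace
  $P(\sE)\subset\overline\sE$, and the quotient by it has no non-zero
  non-negative subspace. The space $P(\sE)$ is Galois invariant, hence
  defined over $k(V)^{\perf}$. Its formation commutes with pull-back by
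  the absolute Frobenius $\Fr$, which is bijective on subspaces and
  multiplies degrees by $p$.
\item[(N2)] If $\sE$ is non-negative and acquires on some cover a
  non-zero section vanishing along a divisor, then $\deg\sE>0$. Indeed,
  the section spans a line of positive degree with non-negative
  quotient.
\end{itemize}

\begin{lem}\label{lem:const}
  If $a\in M_j$ is killed by all derivations in $P(\sT_j)$, then
  $a\in\tK^p$.
\end{lem}

\begin{proof}
  For $s\in T$, the derivative $\partial_tu^j$ at $s$ is a section of
  $(u^j_s)^*T_{V_j}$. It kills $Q_j$, so it is a section of
  $(u^j_s)^*\sT_j$. It is therefore zero or spans a non-negative line,
  and in either case it kills $a$. Thus $\partial_t(u^*a)$ vanishes on
  every $\{s\}\times X_e$, and so is zero. As $E$ is a function field in
  one variable over a perfect field, $u^*a\in E^p$. By definition of
  $\tK$, this says that $a^{1/p}\in\tK$.
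\end{proof}

\begin{lem}\label{lem:nonneg}
  For $j\gg0$, the sheaf $\sT_j$ is non-negative.
\end{lem}

\begin{proof}
  All spaces $\overline{\sT_j}$ are equal to $D=\Der_{k_0}(\tK,\oK)$.
  The differential of $V_{j+1}\to V_j$ maps $\sT_{j+1}$ to the pull-back
  of $\sT_j$ and induces the identity on $D$. Hence
  $P(\sT_{j+1})\subset P(\sT_j)$, and $P=P(\sT_j)$ is independent of
  $j\gg0$.

  We first show that $P$ is defined over $\tK$. Choose a basis
  $\partial_1,\dots,\partial_r$ of $\Der_{Q_0}(M_0)$. After reordering,
  $P$ has a basis
  $$
  \partial_i+\sum_{l>d}c_{il}\,\partial_l\quad(1\le i\le d),
  \qquad c_{il}\in K^{\perf}.
  $$
  Let $q=p^m$ be minimal such that all $c_{il}^q$ lie in $\tK$, and take
  $j$ so large that they lie in $M_j$. Suppose that $m\ge1$. The sheaf
  $\sE=(\Fr^m)^*\sT_j$ carries the Cartier connection, for which the
  rational sections $1\otimes\partial_l$ are horizontal. By (N1), the
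  space $P(\sE)$ has the basis
  $1\otimes\partial_i+\sum c_{il}^q\otimes\partial_l$. It thus comes
  from a subbundle $\sE'\subset\sE$ on $V_j$ itself. The connection
  induces an $\sO$-linear map
  $$
  \sT_j\otimes\sE'\to\sE/\sE' .
  $$
  By (N1), this map vanishes on the non-negative subspace
  $P\otimes P(\sE)$. In terms of our bases, $\xi(c_{il}^q)=0$ for all
  $\xi\in P$. Lemma~\ref{lem:const} gives $c_{il}^q\in\tK^p$, which
  contradicts the minimality of $q$. So $m=0$.

  For $j\gg0$, the space $P$ therefore comes from a subbundle
  $\sP\subset\sT_j$. By (N1), the map $\sP\otimes\sP\to\sT_j/\sP$
  induced by the bracket is zero. The $p$-th power then induces a linear
  map $\Fr^*\sP\to\sT_j/\sP$, which is zero for the same reason. So
  $\sP$ is a foliation. The functions it kills lie in $\tK^p$ by
  Lemma~\ref{lem:const}, and are thus killed by all of $D$. By
  Fact~\ref{fact:fol}, $\sP=\sT_j$.
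\end{proof}

\subsection{Step 5: Proof of Proposition~\ref{prop:key}}

We now use that $Y$ is not uniruled. The function field of $V_j/\sT_j$
is $M_j^pQ_j=M_{j+1}^p$, so this quotient is the Frobenius twist of
$V_{j+1}$. Put $\delta_j=p^j\deg K_{V_j}$. Fact~\ref{fact:fol} gives
$$
\delta_{j+1}=\delta_j-(p-1)\,p^j\deg\sT_j .
$$
By Lemma~\ref{lem:nonneg}, the sequence $\delta_j$ is eventually
non-increasing. By Fact~\ref{fact:std}(1) it is non-negative. The $j$-th
Frobenius twist of $V_j$ has function field $M_0^{p^j}Q_0\subset M_0$,
and $\delta_j$ is the degree of the pull-back of its canonical divisor
to $V_0$. Hence $[M_0:K]\,\delta_j$ is an integer. The sequence is
therefore eventually constant, and we can fix $j$ such that $\sT_j$ is
non-negative of degree zero.

The automorphism $g$ lifts to $X_e$, where it fixes the reduced preimage
of $R$ pointwise. We keep the names $g$ and $R$. The morphisms $u^j$ and
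$u^j\circ(\mathrm{id}\times g)$ agree on $T\times R$. They also agree on
$\{0\}\times X_e$, because $V_j\to Y$ is purely inseparable. Suppose
that they are different, and let $m\ge1$ be maximal such that they agree
modulo $t^m$. Then
$$
a\longmapsto \frac{u^*a-g^*u^*a}{t^m}\Big|_{t=0}
$$
is a non-zero derivation on $\sO_{V_j}$, and so gives a section of
$(u^j_0)^*T_{V_j}$. It vanishes along $R$. It kills $Q_j$, since for
$a\in Q_j$ the function $u^*a=a$ is $g$-invariant. So it is a section of
$(u^j_0)^*\sT_j$, and (N2) gives $\deg\sT_j>0$, a contradiction. \qed

\subsection{Step 6: Construction of the Abelian variety}

Put $H_e=\Hom_{f_e}(X_e,Y)_{\red}$. These schemes are of finite type,
and their points are covers, because ampleness is a numerical property.
By Lemma~\ref{lem:comp} they form a chain of closed immersions
$H_0\subset H_1\subset\cdots$. Let $H$ be the union of their sets of
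closed points. We will show that the chain is stationary, and that one
can take for $k(Z)$ the field generated by all $h^*K$, $h\in H$. These
assertions can be checked after extending the ground field, so in this
step we assume that $k$ is uncountable.

\begin{lem}\label{lem:dim}
  We have $\dim H_e\le n$.
\end{lem}

\begin{proof}
  Suppose that $h$ lies on a component of larger dimension, and let
  $x\in X_e$ be any point. There is a curve in $H_e$ through $h$ along
  which the image of $x$ is constant. Restrict this family to the
  normalization of a curve in $X_e$ that joins $x$ to a point whose
  image moves. Mori's bend-and-break \cite[Prop.~3.1]{Deb01} gives a
  rational curve through $h(x)$. As $x$ was arbitrary and $k$ is
  uncountable, $Y$ is uniruled, a contradiction.
\end{proof}

\begin{lem}\label{lem:etale}
  Let $F_e\subset k(X_e)$ be the field generated by all $h'^*K$ with
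  $h'\in H_e$. For every $h\in H_e$, the separable closure of $h^*K$ in
  $F_e$ defines a quasi-\'etale cover of $Y$.
\end{lem}

\begin{proof}
  Let $\pi:X'\to X_e$ be the normalization in a normal closure of
  $k(X_e)/h^*K$, and let $G=\Aut(X'/Y)$. Let $G'\subset G$ be generated
  by the elements that fix a prime divisor pointwise. Any $h'\in H_e$ is
  joined to $h$ by a chain of curves. Applying
  Proposition~\ref{prop:key} along the chain, we see that $h'\circ\pi$
  is $G'$-invariant. So $G'$ fixes $F_e$.

  Let $X''\to Y$ be the separable part of $X'\to Y$. It is Galois with
  group $G$, and $X'\to X''$ is an equivariant homeomorphism. Thus $G'$
  contains the inertia groups of all prime divisors of $X''$. So
  $X''/G'\to Y$ is quasi-\'etale, and it dominates the cover in
  question.
\end{proof}

Let $\Lambda\subset k(X)^{\perf}$ be the perfect closure of
$\bigcup F_e$. It is finite over $f^*K^{\perf}$, so it equals
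$F_e^{\perf}$ for $e\gg0$. By Lemma~\ref{lem:comp}, we may replace $X$
by its quotient with function field $\Lambda\cap k(X)$ without changing
the $H_e$. Then $\Lambda=k(X)^{\perf}$. For $h\in H_e$, let
$\Lambda_h\subset k(X_e)$ be the separable closure of $h^*K$ in
$\Lambda$. It has perfect closure $\Lambda$, and by
Lemma~\ref{lem:etale} it defines a quasi-\'etale cover of $Y$ of degree
at most $\deg f_e$.

Let $\gamma$ be a $k$-automorphism of $\Lambda$ with
$\gamma\circ h^*=h'^*$ for some $h,h'\in H$. For $e'\gg e\gg0$ it maps
$k(X_e)$ into $k(X_{e'})$. This defines a cover $X_{e'}\to X_e$, since
the two varieties are normalizations of $Y$ via $h'$ and $h$.
Composition with this cover is a closed immersion $H_e\to H_{e'}$. The
same applies to $\gamma^{-1}$. Such automorphisms therefore form a group
$\mathcal G$ acting on $H$. Two points lie in one orbit if their covers
$\Lambda_h$ are isomorphic over $Y$. By Fact~\ref{fact:std}(4), each
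$H_e$ meets only finitely many orbits.

A \emph{component} of $H$ will mean a maximal element among the
irreducible closed subsets of all the $H_e$. By Lemma~\ref{lem:dim},
each such subset lies in a component. There are countably many
components, and $\mathcal G$ permutes them.

For a component $C\subset H_e$, let $Z_C$ be the purely inseparable
quotient of $X_e$ whose function field is generated by the $\Lambda_h$
with $h\in C$. By Lemma~\ref{lem:comp}, $C$ is a closed subset of
$\Hom(Z_C,Y)$. We write $\beta_h:Z_C\to Y$ for the cover given by
$h\in C$. The group $A_C=\Aut^0(Z_C)_{\red}$ is an Abelian variety by
Fact~\ref{fact:std}(2).

\begin{lem}\label{lem:orbit}
  Each component $C$ is an $A_C$-orbit, and there is only one component.
\end{lem}

\begin{proof}
  As $k$ is uncountable, the points of $C$ that lie on no other
  component are dense in $C$. Hence some $\mathcal G$-orbit contains a
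  dense set $O$ of such points. If $\gamma\in\mathcal G$ maps $h\in O$
  to $h'\in O$, then it preserves $C$, and hence $k(Z_C)$. Since
  $\beta_h$ and $\beta_{h'}$ are finite, $\gamma$ defines an
  automorphism $a$ of $Z_C$ with $\beta_{h'}=\beta_h\circ a$. It fixes
  the ample numerical class of $\beta_h^*L$, because $C$ is connected.
  By Fact~\ref{fact:std}(3), $O$ lies in finitely many $A_C$-orbits.
  These are closed and irreducible. So $C$ lies in one of them, and
  equals it by maximality.

  Suppose that components $C$ and $C'$ meet in $h$. Both $k(Z_C)$ and
  $k(Z_{C'})$ have perfect closure $\Lambda$. For $e\gg0$ there is thus
  a cover $\pi:(Z_{C'})_e\to Z_C$, compatible with the maps to $Y$ given
  by $h$. The Abelian variety $(A_{C'})_e$ acts on $(Z_{C'})_e$. The
  morphisms
  $$
  \beta_h\circ a\circ\pi\circ a',\qquad (a,a')\in A_C\times(A_{C'})_e,
  $$
  form an irreducible closed subset of some $H_{e'}$ that contains both
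  $C$ and $C'$. Hence $C=C'$. So distinct components are disjoint. Each
  $H_e$ is connected and is covered by finitely many of them, so there
  is only one.
\end{proof}

It follows that $H_e=C$ for all $e\gg0$. Put $Z=Z_C$, $A=A_C$ and
$\beta=\beta_f$. The field generated by the $h^*K$ has perfect closure
$\Lambda$, so it contains every $\Lambda_h$ and equals $k(Z)$.
Assertion (1) is Lemma~\ref{lem:etale}. The group $A$ acts transitively
on the reduced scheme $H_e$, which is therefore isomorphic to
$A/\Gamma$, where $\Gamma$ is the stabilizer of $\beta$. This stabilizer
is finite because $\beta$ is finite. This proves (2), and (3) follows
from $H_0\subset H_e$ and Lemma~\ref{lem:dim}.

\subsection{Step 7: Separable morphisms, end of proof}

Let $f$ be separable. The degree is constant on $H_0$. By assertion (2),
so is the separable degree. Hence all members of $H_0$ are separable.

Now let $Z$ be the quotient of $X$ with function field $F_0$. By
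Lemma~\ref{lem:comp}, $H_0=\Hom_\beta(Z,Y)_{\red}$. By
Lemma~\ref{lem:etale}, whose proof does not use uncountability, the
points of this scheme are quasi-\'etale covers $Z\to Y$ of one fixed
degree. By Fact~\ref{fact:std}(3) and (4), they form finitely many
orbits under the Abelian variety $A=\Aut^0(Z)_{\red}$. The orbits are
closed and $H_0$ is connected, so there is just one. The stabilizer of
$\beta$ is reduced, since $\beta$ is generically \'etale, and thus
equals $\Aut(Z/Y)\cap A$. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:psef}}

By Lemma~\ref{lem:comp} we may assume that $f$ is finite. The second
paragraph of Step~7 and the proof of Lemma~\ref{lem:etale} use only the
following statements:
\begin{enumerate}
\item[(a)] deformations of separable covers of $Y$ are separable;
\item[(b)] $\Aut^0(Z)_{\red}$ is an Abelian variety for every separable
  cover $\beta:Z\to Y$;
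\item[(c)] Proposition~\ref{prop:key} holds when $u_0$ is separable.
\end{enumerate}
We prove them for $Y$ smooth with $K_Y$ pseudo-effective.

\subsection{Step 1: The ramification does not move}

Let $u:T\times X\to Y$ be a family of covers over a smooth connected
curve, with $u_0$ separable. Let $\overline T$ be the smooth completion
of $T$. Let $X^\circ\subset X$ be a dense open set on which $u_0$ is
\'etale and such that $u$ extends to $\overline T\times X^\circ$. Such
sets exist, as the indeterminacy locus of $u$ has codimension at least
two. For $x\in X^\circ$, write $\sigma_x=u(\cdot,x):\overline T\to Y$.

These curves sweep out a dense subset of $Y$, so
$\deg\sigma_x^*K_Y\ge0$. The derivative in the direction of $X$ is a map
$T_xX\otimes\sO_{\overline T}\to\sigma_x^*T_Y$ that is an isomorphism at
$0$. Its determinant is a non-zero section of a line bundle of degree
$\le0$, and so vanishes nowhere. Therefore
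\begin{equation}\label{eq:trivial}
  \sigma_x^*T_Y\cong\sO_{\overline T}^{\oplus n},
  \quad\text{and every $u_s$ is \'etale on $X^\circ$.}
\end{equation}
This proves (a). A subgroup $T\cong\mathbb G_a$ or $\mathbb G_m$ of
$\Aut(Z)$ would give, through $u_s=\beta\circ s$, a non-constant map
$\mathbb P^1\to Y$ along which $T_Y$ is trivial. This is impossible,
since its reparametrizations fixing a point form a positive-dimensional
family. So (b) follows from Fact~\ref{fact:std}(2). Finally, applying
\eqref{eq:trivial} to complete curves in $\Aut^0(Z)_{\red}$ shows that
this group preserves the \'etale locus of $\beta$.

\subsection{Step 2: Lifting a family to automorphisms}

To prove (c), we may pass to a Galois closure, since inertia groups
surject onto inertia groups in a tower of Galois covers. So let $u_0$ be
Galois with group $G$. Let $Z$ be the quotient of $X$ whose function
field is generated by the fields $(u_s\circ g')^*K$, for $s\in T$ and
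$g'\in G$. The group $G$ acts on $Z$, and $u$ descends to $T\times Z$ by
Lemma~\ref{lem:comp}. We replace $X$ by $Z$, write $\beta=u_0$ and
$A=\Aut^0(Z)_{\red}$, and choose $Z^\circ$ as in Step~1.

\begin{lem}\label{lem:lift}
  For every $s\in T$ there is an $a_s\in A$ with $u_s=\beta\circ a_s$.
\end{lem}

\begin{proof}
  Let $\mathcal C$ be the irreducible component of
  $(\overline T\times Z^\circ)\times_YZ$ containing the points
  $(0,z,z)$. It is \'etale over $\overline T\times Z^\circ$ at these
  points. Its generic fiber over $Z^\circ$ thus has a smooth rational
  point and is geometrically integral. Let $C$ be the normalization of
  the fiber over a general $z$, with projections
  $\pi:C\to\overline T$ and $c:C\to Z$. Then
  $\beta\circ c=\sigma_z\circ\pi$.

  By \eqref{eq:trivial}, the tangent space of $\Hom(C,Y)$ at
  $\sigma_z\circ\pi$ has dimension $n$. The maps $\sigma_{z'}\circ\pi$
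  form an $n$-dimensional family. Hence only one irreducible component
  passes through this point, and by Lemma~\ref{lem:comp} all its members
  factor through $\pi$. For each $g'\in G$, the family
  $u_s\circ g'\circ c$ passes through this point at $s=0$. So all these
  maps factor through $\pi$.

  By the choice of $Z$, finitely many of the $u_s\circ g'$ embed a
  neighborhood of the general point $z$ into a power of $Y$. Thus $c$
  factors through $\pi$. As $(\pi,c)$ is birational onto its image,
  $\pi$ has degree one. So $\mathcal C$ is the graph of a rational map
  $a:T\times Z\dashrightarrow Z$ with $\beta\circ a=u$ and
  $a_0=\mathrm{id}$. It is a morphism because $\beta$ is finite and
  $T\times Z$ is normal. Each $a_s$ is finite of degree one, hence an
  automorphism, and it lies in $A$ because $T$ is connected.
\end{proof}

\subsection{Step 3: End of proof}

If $g$ acts trivially on $Z$, then (c) is clear. Otherwise the divisor
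$R$ fixed by $g$ is a component of the non-\'etale locus of $\beta$. By
Step~1 it is $A$-stable. For $z\in R$ and $a\in A$ we get
$gag^{-1}(z)=a(z)$. Since $A$ is connected and the stabilizer of $z$ is
finite, $g$ commutes with $A$. Lemma~\ref{lem:lift} now gives
$$
u_s\circ g=\beta\circ a_s\circ g=\beta\circ g\circ a_s=u_s .
$$
This proves (c) and the theorem. \qed

\section{Proof of Theorem~\ref{thm:scheme}}

By Lemma~\ref{lem:comp} we may assume that $f$ is finite. Let
$f':X'\to Y$ be its Galois closure. Then $Z=X'/G'$, where $G'$ is
generated by $\Aut(X'/X)$ and by the elements of $\Aut(X'/Y)$ that fix a
prime divisor pointwise. This gives the maximally \'etale factorization
$f=\beta\circ\alpha$ of \cite{KP}.

\begin{lem}\label{lem:nozero}
  A section $v\in\Hom(f'^*\Omega^1_Y,\sO_{X'})$ that vanishes along a
  divisor is zero.
\end{lem}

\begin{proof}
  Let $\sP\subset T_Y$ be the largest non-negative saturated subsheaf
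  defined on $Y$. As in the proof of Lemma~\ref{lem:nonneg}, maximality
  implies that $\sP$ is a foliation. The span of the Galois conjugates
  of $v$ is non-negative and descends to $Y$, so $v$ is a section of
  $f'^*\sP$. If $v\ne0$, then the integer $\deg\sP$ is positive by (N2).
  For $\pi:Y\to Y/\sP$ we get
  $$
  \pi^*K_{Y/\sP}\cdot L^{n-1}\le K_Y\cdot L^{n-1}-(p-1)<0 .
  $$
  As $L^p$ descends to an ample bundle on $Y/\sP$, this contradicts
  Fact~\ref{fact:std}(1).
\end{proof}

Let $f_S$ be a deformation of $f$ over a local Artinian $k$-scheme $S$,
and let $f'_S$ be its pull-back to $X'\times S$. Let $g\in\Aut(X'/Y)$
fix a prime divisor $R$ pointwise. We claim that $f'_S\circ g=f'_S$. By
induction, the two maps agree over a subscheme of $S$ of colength one.
They then differ by an element of $\Hom(f'^*\Omega^1_Y,\sO_{X'})$. It
vanishes along $R$, so it is zero by Lemma~\ref{lem:nozero}.

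Thus $f'_S$ is $G'$-invariant, and $f_S=\beta_S\circ\alpha$ for a unique
deformation $\beta_S$ of $\beta$. On the \'etale locus $U\subset Z$ of
$\beta$, there is a unique deformation $a_S$ of the identity with
$\beta_S=\beta\circ a_S$. It is given by a homomorphism
$\sO_U\to\sO_U\otimes\sO_S$. Since $Z$ is normal and $Z\setminus U$ has
codimension at least two, it extends uniquely to an automorphism of
$Z\times S$. Hence
$$
\iota:\Aut^0(Z)\to\Hom_f(X,Y),\qquad a\mapsto\beta\circ a\circ\alpha,
$$
is \'etale at the identity. For any closed point $a$, the factorization
$(\beta\circ a)\circ\alpha$ is again maximally \'etale, so $\iota$ is
\'etale everywhere. Its source is proper by Fact~\ref{fact:std}(2), so
it is finite and surjective. Its fibers are the orbits of the free left
action of $\Aut(Z/Y)\cap\Aut^0(Z)$. The theorem follows. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{Prescribed components}

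Let $A$ be an Abelian variety containing $B$. We may assume that
$0\in B$. Let $x\in A(k(A))$ be the generic point. Choose an embedding
$s=(s_1:\dots:s_N):A\to\mathbb P^{N-1}$, with $s_i\in k(A)$, so ample
that the translate $x+B$ is cut out in $A_{k(A)}$ by linear forms. For
$a\in A(k)$ we then have
\begin{equation}\label{eq:span}
  s(x+a)\in\bigl\langle s(x+b)\mid b\in B(k)\bigr\rangle_{k(A)}
  \quad\Longleftrightarrow\quad a\in B .
\end{equation}
Let $W$ be a product of $N$ smooth projective curves of genus at least
two, and let $w_i$ be a separating rational function on the $i$-th
factor. Put $Z=A\times W$, and let $E=k(A)\,k(W)^p$ be the function
field of $A\times W^{(p)}$. The $dw_i$ form a basis of
$\Omega^1_{k(Z)/E}$. Set $\psi_a=\sum s_i(x+a)\,w_i$. The fields
$$
k(Y)=E(\psi_0)\quad\subset\quad k(X)=E\bigl(\psi_b\mid b\in B(k)\bigr)
$$
define purely inseparable covers
$$
Z\longrightarrow X\xrightarrow{\ f\ }Y\longrightarrow A\times W^{(p)} .
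$$
In particular, $Y$ contains no rational curves. Let $\beta:Z\to Y$ be
the composition.

Embed $W^{(p)}$ into the product $J$ of the Jacobians of its factors. By
the rigidity lemma, deformations of $Z\to A\times J$ are translates of
it, and only finitely many translations of $J$ preserve $W^{(p)}$. So
the closed points of $\Hom_\beta(Z,Y)$ are the maps $\beta\circ\tau_a$,
where $\tau_a$ is translation by $a\in A$. Evaluation at a point of $Z$,
followed by the projection $Y\to A$, recovers $a$. Hence
$\Hom_\beta(Z,Y)_{\red}\cong A$.

The map $\beta\circ\tau_a$ factors through $X$ if and only if
$\psi_a\in k(X)$. This holds for $a\in B$. Conversely, it implies that
$d\psi_a$ is a linear combination of the $d\psi_b$, so $a\in B$ by
\eqref{eq:span}. Since $B$ is connected, Lemma~\ref{lem:comp} gives
$\Hom_f(X,Y)_{\red}\cong B$.

\subsection{Non-reduced components}

We start from the inseparable cyclic covers that also give
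counterexamples to generic semipositivity \cite[\S5.1]{Lan21}. Let $A$
be an Abelian variety of dimension $n\ge2$, let $\sL$ be very ample, and
let $s\in H^0(A,\sL^p)$ be general. Let $Y$ be the hypersurface $z^p=s$
in the total space of $\sL$. Since $ds$ has finitely many zeros, $Y$ has
isolated singularities and is normal. It is finite over $A$, so it
contains no rational curves. The vector fields $b\,\partial_z$ with
$b\in H^0(A,\sL)$ span a space of dimension greater than $n$. By
Theorem~\ref{thm:main}(3), $\Hom_{\mathrm{id}}(Y,Y)$ has dimension at
most $n$. This group scheme is therefore not reduced.

Let $\ell\ge3$ be a prime different from $p$. Choose
$b_0\in H^0(A,\sL^\ell)$ and $b_1\in H^0(A,\sL^{\ell-1})$ whose divisors
have no common component. The section $b=b_0+b_1z$ has reduced divisor
on $Y$, because $\partial_zb=b_1$ vanishes on none of its components. So
$w^\ell=b$ defines a separable cover $f:X\to Y$ of degree $\ell$, and
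$v=w\,\partial_z$ is a first-order deformation of $f$. The only
intermediate covers are $Y$ and $X$. The section $v$ is not Galois
invariant, so it does not come from $Y$. Its unique extension to a
derivation of $k(X)$ satisfies, in a local trivialization of $\sL$,
$$
v(w)=\frac{b_1}{\ell\,w^{\ell-2}} .
$$
This has a pole, so $v$ does not come from $X$ either. \qed

\section{Proof of Corollary~\ref{cor:main}}

Factor $\beta$ as $Z\to Y'\to Y$, with the first map purely inseparable
and the second \'etale. We have $d\le\dim A$. The homomorphism
$$
A\to\Pic^0(Z),\qquad a\mapsto a^*\beta^*L\otimes\beta^*L^{-1},
$$
has finite kernel, since a group of automorphisms that preserves an
ample line bundle is linear. As $Z\to Y'$ is purely inseparable,
$\dim\Pic^0(Y')=\dim\Pic^0(Z)\ge d$.

Suppose that $d>0$. The prime-to-$p$ torsion of $\Pic^0(Y')$ shows that
$\pi_1^{\text{\rm \'et}}(Y)$ is infinite. The stabilizers of the
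$A$-action on $Z$ are finite, hence of bounded order. For every large
prime $\ell$, a subgroup of order $\ell$ in $A$ therefore acts freely.
So $\ell$ divides the Euler characteristic of $Z$ in \'etale cohomology
\cite[\S3]{DL76}, which must then vanish. It equals the Euler
characteristic of $Y'$, namely $\deg(Y'/Y)\cdot c_n(Y)$. Hence
$c_n(Y)=0$.

If $f$ is separable, we can take $Z=Y'$. The Abelian variety $A$ acts
trivially on each $H^0(Z,mK_Z)$. Its orbits, of dimension $d$, thus lie
in the fibers of the pluricanonical maps, and
$d\le n-\kappa(Z)\le n-\kappa(Y)$. \qed

\end{document}
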